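\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\W}{{\cal W}}
\newcommand{\R}{{\cal R}}
\newcommand{\eps}{\varepsilon}

\title{Schwarzschild de Sitter and extremal surfaces\\ beyond the limiting surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which part of the 4-dim Schwarzschild de Sitter spacetime is probed by codim-2 timelike extremal surfaces stretching between the future and past boundaries. The known surfaces of this kind are rotationally symmetric and stop at a limiting surface well outside the black hole. We prove that this barrier is a consequence of the symmetry. For every mass between zero and the Nariai value, smooth embedded extremal cylinders anchored in given bands of the two boundaries sweep out the whole region allowed by causality. Such cylinders pass through every point outside the black and white holes. For bands of large width $\Delta w$, their closest approach to the Schwarzschild horizon is $r-r_s\sim e^{-\kappa_s\Delta w}$, with $\kappa_s$ the surface gravity. The anchoring curves can be taken arbitrarily close to round circles.
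\end{abstract}

\tableofcontents

\section{Introduction and summary}

Holographic entanglement entropy \cite{RT,HRT} relates boundary subregions to bulk extremal surfaces. A basic question is therefore how much of a spacetime these surfaces reach, and what barriers stop them \cite{EW}.

In de Sitter space the boundaries $I^\pm$ relevant to $dS/CFT$ \cite{dSCFT} are spacelike, and real extremal surfaces anchored on them are timelike. Narayan \cite{N17} found future-past surfaces running from $I^+$ to $I^-$. These turn around in the static patch and accumulate at a limiting surface as the subregion grows, which bounds an analog of the entanglement wedge \cite{N20}. Their areas, and those of related no-boundary and complex surfaces, have since been interpreted as pseudo-entropies \cite{Doi,N22}; see \cite{N26,AADM} for recent developments.

Fernandes, Kolekar, Narayan and Roy \cite{FKNR} studied future-past surfaces in Schwarzschild de Sitter space. They asked whether, besides the surfaces passing near the cosmological horizon, there are others passing near the Schwarzschild horizon. Among surfaces invariant under rotations of an equatorial circle they found none. All of these stay outside a limiting radius larger than $l/\sqrt3$, with $l$ the de Sitter scale, so the associated wedge misses a neighbourhood of the black hole. Later work on this background includes no-boundary surfaces at small mass \cite{GNY} and timelike subregion complexity \cite{BHPR}. As far as we know, no future-past surface passing the limiting one has been found.

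In this paper we drop the rotational symmetry and find the exact reach of future-past surfaces in $SdS_4$. The boundaries are cylinders $R_w\times S^2$. Choose bands $A^\pm\subset I^\pm$, each an open interval in $w$ times $S^2$. Let $\W$ be their causal wedge, the set of points lying on timelike curves from $A^-$ to $A^+$. For every mass $0<m/l<1/\sqrt{27}$ we prove the following.

\medskip
\noindent{\bf (I)} \emph{The future-past surfaces anchored in $A^\pm$ sweep out exactly $\W$. It suffices to use surfaces lying in equatorial slices. Their anchoring curves can all be taken contractible in $R_w\times S^1$, or all winding once around it.}

\medskip
\noindent{\bf (II)} \emph{Take any equatorial circles $w=w^\pm$ on $I^\pm$ and any $\eta>0$. There is a future-past surface whose anchoring curves wind once and lie within $\eta$ of these circles, with the following property. Outside a set of angles $\phi$ of measure at most $\eta$, its section at angle $\phi$ is a timelike curve within $\eta$ of the broken radial light ray that joins $w^-$ to $w^+$ through a chosen static diamond.}

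\medskip
\noindent The surfaces are smooth embedded cylinders, smooth up to $I^\pm$. Statement (I) is optimal, since causality allows nothing more. As the bands grow, $\W$ extends all the way to the Schwarzschild horizons. For large $w^\pm$, the sections in (II) are the nearly null curves near the Schwarzschild horizon that were drawn as hypothetical in Figure 1 of \cite{FKNR}. They exist once the anchoring circles are given wiggles of arbitrarily small amplitude.

A timelike extremal surface is a string worldsheet, and the main difficulty is that closed strings tend to form cusps. In flat $2+1$ dimensions they always become singular \cite{NT}. Global existence is known in other settings, for instance for strings of small arc length in Schwarzschild space \cite{HK}, but our initial curves are long and sharply bent. We control them through a positivity property of the equations in spinor form.

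Sec.~2 describes the geometry and the causal bound. It also shows in closed form that the second turning point noticed in \cite{FKNR} is reached when the anchoring circle is replaced by a helix. Sec.~3 constructs the closed surfaces and finds their area law, and sec.~4 contains some comments. Two appendices prove the positivity and the smoothness at $I^\pm$.

\section{Schwarzschild de Sitter and future-past surfaces}

We set $l=1$ and write $w$ for the Killing time. With $\tau=1/r$, the metric is
\be\label{metric}
ds^2=-h\,dw^2+\frac{dr^2}{h}+r^2d\Omega_2^2
=\frac1{\tau^2}\Big(-\frac{d\tau^2}{f}+f\,dw^2+d\Omega_2^2\Big),
\ee
\be
h(r)=1-\frac{2m}{r}-r^2,\qquad f(\tau)=1-\tau^2+2m\tau^3 .
\ee
For $0<m<1/\sqrt{27}$ there are two horizons $r_s<r_c$, with surface gravities $\kappa_s=h'(r_s)/2$ and $\kappa=-h'(r_c)/2$. The tortoise coordinate is the principal value $y=\int_0^\tau d\tau/f$, so that $dy/dr=1/h$. It vanishes at $I^\pm$ and tends to $+\infty$ at $r_c$ and to $-\infty$ at $r_s$.

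We work in one cell of the Penrose diagram. It consists of the future and past universes $F,P$ and two static diamonds $D,D'$, and is bounded by $I^\pm$ and the Schwarzschild horizons. Define Kruskal coordinates
\be
U=e^{\kappa(w-y)},\qquad V=\mp\, e^{-\kappa(w+y)}\qquad(\text{upper sign in }D,\ \text{lower sign in }F).
\ee
Both increase to the future. The cell is $UV<1$, and $I^\pm$ are the two branches of $UV=1$. Distances in the Penrose diagram will be measured in $(U,V)$. We will use three kinds of isometry besides rotations: the boosts $(U,V)\to(sU,V/s)$, the exchange $U\leftrightarrow V$ of $D$ with $D'$, and the time reflection $T:(U,V)\to(-V,-U)$. On $I^+$ we have $U=e^{\kappa w}$. We label a point of $I^-$ by the value of $w$ at its image under $T$.

By a \emph{future-past surface} we mean a compact cylinder, smoothly embedded in the conformal completion, with one boundary curve on $I^+$ and one on $I^-$. It is required to be timelike up to the boundary, and its interior must lie in the bulk and have zero mean curvature.

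For bands $A^\pm=(w_1^\pm,w_2^\pm)\times S^2$, following radial light rays gives the causal wedge
\be\label{wedge}
\W:\qquad -e^{-\kappa w_1^-}<U<e^{\kappa w_2^+},\qquad -e^{\kappa w_2^-}<V<e^{-\kappa w_1^+},\qquad UV<1 .
\ee
In the Penrose diagram this is a hexagon. Two of its sides lie on $I^\pm$. The other four form two disjoint broken light rays $\Gamma$ and $\Gamma'$, with corners in $D$ and $D'$ at
\be\label{corners}
y=-\tfrac12(w_2^++w_2^-)\qquad\text{and}\qquad y=\tfrac12(w_1^++w_1^-)
\ee
respectively.

Any future-past surface anchored in $A^\pm$ lies in $\W$. To see this, choose a future-directed timelike vector field tangent to it. The surface is compact and $U+V$ is a time function, so the integral curve through any point runs from one boundary curve to the other. This proves one half of (I).

The other half will show that the infimum of $r$ over these surfaces is attained at a corner of the hexagon. For the bands $|w|<\Delta w/2$ it is therefore the radius $r_{min}\in(r_s,r_c)$ given by
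\be\label{depth}
y(r_{min})=-\frac{\Delta w}{2},\qquad\text{so that}\qquad r_{min}-r_s\ \sim\ {\rm const}\cdot e^{-\kappa_s\Delta w}\quad(\Delta w\to\infty).
\ee
Here we used $y=\frac1{2\kappa_s}\log(r-r_s)+{\rm const}+o(1)$ near $r_s$.

All the surfaces we construct lie in an equatorial slice, with angle $\phi$. The slice is totally geodesic, so a surface extremal in it is extremal in the full spacetime.

\subsection{The symmetric surfaces and the second turning point}

Consider first the helical surfaces $w=\nu\phi+\xi(r)$, with $\phi$ running over the real line. These are rigidly rotating strings \cite{FHV}. The area element is ${\cal L}\,dr\,d\phi$, where ${\cal L}^2=hr^2\xi'^2-(r^2-\nu^2h)/h$. The conserved quantity $B=hr^2\xi'/{\cal L}$ gives
\be\label{helix}
\Big(\frac{d\xi}{dy}\Big)^2=B^2\tau^4\,\frac{1+\nu^2f}{f+B^2\tau^4}\,,\qquad {\cal L}^2=\frac{1+\nu^2f}{f+B^2\tau^4}\,.
\ee
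For $\nu=0$ these are the surfaces of \cite{FKNR}. For small $B>0$ the denominator has two simple zeros $\tau_{*1}<\tau_{*2}$, which tend to $1/r_c$ and $1/r_s$ as $B\to0$. It is negative between them, so a symmetric surface coming from $I^+$ must turn at $\tau_{*1}$. The two zeros merge at the limiting surface, whose radius lies between $1/\sqrt3$ and $1/\sqrt2$ \cite{FKNR}.

Now choose $\nu=1/(B\tau_{*1}^2)$, so that the numerator vanishes at $\tau_{*1}$ as well. The same cancellation is familiar from the trailing string \cite{drag}. We have $1+\nu^2f=\nu^2(f+B^2\tau_{*1}^4)$. This is positive for $\tau<\tau_{*1}$ and negative for $\tau_{*1}<\tau\le\tau_{*2}$, as follows by comparison with $f+B^2\tau^4$. Its zero is simple, since $f'(\tau_{*1})<-4B^2\tau_{*1}^3$. Thus ${\cal L}^2$ is smooth and positive on $0\le\tau<\tau_{*2}$.

On the branch with $d\xi/dy=1$ at $r_c$, the coordinate $w-y$ is smooth, so the surface crosses the cosmological horizon and reaches $I^+$. At $\tau_{*2}$ it has a square root turning point. Setting $\xi=0$ there, it joins smoothly to its image under $(w,\phi)\to(-w,-\phi)$, which reaches $I^-$.

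So the second turning point does occur, arbitrarily near the Schwarzschild horizon. However these surfaces are noncompact and only immersed. Closed anchoring curves need a different construction.

\section{Schw-$dS$ extremal surfaces without rotational symmetry}

The radial planes $\phi={\rm const}$ are totally geodesic. A whole plane runs into the singularities, but we can cut out of it the hexagon (\ref{wedge}), which we call a \emph{sheet}. Two coincident sheets form a folded string, whose folds move at the speed of light along $\Gamma$ and $\Gamma'$ \cite{Bars}. We will separate the sheets by a small angle and replace each fold by a smooth extremal strip, which we call a \emph{cap}. The picture resembles the segmented strings of \cite{segm}, except that there are no kinks and the caps are not totally geodesic.

\subsection{The equations in spinor form}

In $D$ and $F$ we use $z=w-y$, so that the metric on the slice is $-h\,dz^2-2\,dz\,dr+r^2d\phi^2$. A timelike surface $X(u,v)$ with null tangents $X_u,X_v$ is extremal if $\nabla_vX_u=0$, that is
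\be\label{wave}
\begin{aligned}
z_{uv}&=\tfrac12h'z_uz_v-r\phi_u\phi_v\,,\qquad \phi_{uv}=-(r_u\phi_v+r_v\phi_u)/r\,,\\
r_{uv}&=-\tfrac12h'(r_uz_v+r_vz_u+hz_uz_v)+rh\,\phi_u\phi_v\,.
\end{aligned}
\ee
As in the Weierstrass representation, we solve the null conditions with two real spinors $(a,b)$ and $(p,q)$:
\be\label{spinors}
\begin{aligned}
z_u&=2a^2,&\quad r_u&=b^2-ha^2,&\quad r\phi_u&=-2ab\,,\\
z_v&=2p^2,& r_v&=q^2-hp^2,& r\phi_v&=2pq\,.
\end{aligned}
\ee
Then $g(X_u,X_v)=-2(aq+bp)^2$. So $X$ is a timelike immersion precisely where $aq+bp\ne0$. Substitution shows that (\ref{wave}), and with it the integrability of (\ref{spinors}), follows from
\be\label{system}
\begin{aligned}
a_v&=\tfrac12h'p^2a+\frac{pq}{r}\,b\,,&\qquad b_v&=-\tfrac12h'p^2b-h\,\frac{pq}{r}\,a\,,\\
p_u&=\tfrac12h'a^2p+\frac{ab}{r}\,q\,,& q_u&=-\tfrac12h'a^2q-h\,\frac{ab}{r}\,p\,.
\end{aligned}
\ee
We solve these together with $r_v=q^2-hp^2$. The defect ${\cal E}=r_u-b^2+ha^2$ obeys ${\cal E}_v=-h'p^2{\cal E}$, so it vanishes if it does initially.

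This is a semilinear system in characteristic form, and we use the standard existence theory for such systems \cite{CH}. Smooth compatible data on a spacelike segment and adjoining null edges give a unique smooth solution on a maximal domain $\Omega$. This domain is relatively open and contains the past of each of its points. The solution continues to any point in whose past the unknowns and $1/r$ are bounded.

Beyond the cosmological horizon, where $h<0$, the system preserves positivity of $a,b,p,q$, and this excludes cusps. Our aim is to choose data for which positivity also survives the passage through $D$.

\subsection{The caps}

By a boost we may put the corner of $\Gamma$ at $w=0$ and $r=r_0\in(r_s,r_c)$. Write $y_0=y(r_0)$ and $z_0=-y_0$. We will prove the following statement.

\medskip
\noindent\emph{For each $\eta>0$ and all sufficiently small $\eps>0$ there is an embedded timelike extremal strip from $I^-$ to $I^+$, smooth up to $I^\pm$ and orthogonal to them, such that:
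\begin{enumerate}
\item[(a)] its two sides are $\Gamma\times\{\phi=\pm\eps\}$, and along them it joins smoothly to the sheets at $\phi=\pm\eps$;
\item[(b)] the rest of it has $|\phi|<\eps$, and each section at such an angle is a single timelike curve from $I^-$ to $I^+$;
\item[(c)] its projection to the Penrose diagram lies within $\eta$ of $\Gamma$.
\end{enumerate}}

\noindent{\bf The data.}
Fix a smooth nondecreasing function $\Psi(s)$ which vanishes for $s\le-1$, is positive for $s>-1$, and obeys $\Psi(s)^2+\Psi(-s)^2=1$. For small $\delta>0$ let $\psi(\sigma)=\Psi(\sigma/\delta)$. On the line $(u,v)=(-\sigma,\sigma)$ we prescribe
\be\label{data}
a=\psi(\sigma),\qquad p=\psi(-\sigma),\qquad b=\sqrt h\,p,\qquad q=\sqrt h\,a\,.
\ee
By (\ref{spinors}) this describes a string at rest on the slice $w=0$, along the curve
\be
\frac{dy}{d\sigma}=2(a^2-p^2),\qquad \frac{d\phi}{d\sigma}=\frac{4\sqrt h\,ap}{r}\,,\qquad y(\pm\delta)=y_0,\quad\phi(0)=0 .
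\ee
The curve is a hairpin. It comes in radially at $\phi=-\eps$, turns during $|\sigma|<\delta$ with $y_0-2\delta\le y\le y_0$, and goes out radially at $\phi=\eps$. The half-angle $\eps(\delta)$ is positive and continuous, and tends to zero with $\delta$. So it takes every sufficiently small value.

The region $u\le-\delta$ depends only on the outgoing leg. There $b=p=0$ and the solution is the plane $\phi=\eps$, with $U=U(u)$ and $V=V(v)$. Its edge $u=-\delta$ is the future half of $\Gamma$, the ray $z=z_0$. We are free to continue $v$ as any smooth increasing function of $V$, up to and slightly beyond $I^+$. We do so in such a way that $q/r=\sqrt{-\tau_v}$ stays within a factor of two of its initial value along the edge. The edge then reaches $I^+$ at some $v=L$, with $L$ bounded independently of $\delta$. We treat the region $v\le-\delta$ in the same way, using the symmetry $u\leftrightarrow v$, $\phi\to-\phi$.

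The future half of the cap is the maximal solution with these data on
\be
\Omega\ \subset\ \{-\delta\le u,v<L,\quad u+v\ge0\}.
\ee
Moving the edges slightly into the planes gives the same solution, by uniqueness. So the solution joins smoothly to the planes.

\medskip
\noindent{\bf Absence of cusps.}
Fix $R>r_c$. Appendix A shows that for sufficiently small $\delta$ the spinor components are nonnegative on $\Omega$, and that
\be\label{positive}
a,q>0\ \ \text{for }v>-\delta,\qquad b,p>0\ \ \text{for }u>-\delta,
\ee
\be\label{zbound}
r\ge r_s,\qquad z_0\le z\le z_0+C\delta+2y(R),
\ee
with $C$ independent of $\delta$. In particular $aq+bp>0$, so $X$ is a timelike immersion everywhere. Away from the edges we have
\be\label{monotone}
z_u,\,z_v>0,\qquad \phi_u<0<\phi_v\,.
\ee
Following the two null lines through a point back to the data then gives $|\phi|<\eps$.

\medskip
\noindent{\bf Reaching $I^+$.}
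Along a line of constant $u$, the equations for $(a,b)$ are linear. Their coefficients are $p^2$ and $pq/r$, multiplied by functions of $r$. Both have bounded integrals, since $\int p^2dv=\Delta z/2$ and $\int(pq/r)\,dv=\Delta\phi/2$. Hence $a,b$ are bounded as long as $r$ is, and so are $p,q$ by symmetry. The solution can therefore end only where $r\to\infty$, and the sets $\{r\le{\rm const}\}$ are compact in $\Omega$. Appendix B shows that it extends smoothly to $\tau=0$, as a timelike immersion orthogonal to $I^+$.

\medskip
\noindent{\bf Embedding and location.}
Take two distinct points away from the edges, possibly on $I^+$. If one is in the past of the other, they have different $z$ by (\ref{monotone}). Otherwise, start from the one with larger $u$. Decrease $u$, follow the initial segment if it is reached, and then increase $v$ to arrive at the other. The angle $\phi$ increases strictly along this path. So the solution is embedded.

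By (\ref{monotone}) the level curves of $\phi$ are timelike. Followed to the past, each must end on the initial segment, where $\phi$ is strictly monotonic. So there is one such curve for each $|\phi|<\eps$.

The past half of the cap is the image of the future half under $T$. Since the string is initially at rest, the two halves solve the same Cauchy problem and join smoothly. They meet only on the initial segment, since $U+V$ has opposite signs on them. This proves (a) and (b).

Finally, $y(R)\to0$ as $R\to\infty$. Taking first $R$ large and then $\delta$ small, (\ref{zbound}) makes $U=e^{\kappa z}$ as close as we like to $e^{\kappa z_0}$ on the future half. Since $-U\le V\le1/U$ there, this proves (c).

\subsection{The closed surfaces}

Take any point of $\W$. Shrink the bands slightly, so that the smaller hexagon still contains the projection of this point. Let $\Gamma,\Gamma'$ be its null sides. Choose $\eta$ so small that their $\eta$-neighbourhoods are disjoint and lie within the original hexagon, its open sides on $I^\pm$ included. Caps along both $\Gamma$ and $\Gamma'$ are obtained from sec.~3.2 by boosts, the exchange $U\leftrightarrow V$ and rotations. We assemble them in two ways.

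\medskip
\noindent\underline{Contractible curves}: Take two sheets at $\phi=\pm\eps$. Join them by one cap along $\Gamma$ and one along $\Gamma'$. The anchoring curves bound thin subregions stretched along $w$.

\medskip
\noindent\underline{Winding curves}: Choose an integer $N$ and small angles $\eps,\eps'$ with $N(\eps+\eps')=\pi$. Place $2N$ sheets around the equator, with angular gaps alternately $2\eps$ and $2\eps'$. Fill each gap of the first kind with a cap along $\Gamma$, and each gap of the second kind with a cap along $\Gamma'$. The anchoring curves wind once around the equator.

\medskip
In both cases we obtain a cyclic chain of strips, which is a smooth cylinder by (a). By (b), the caps meet the sheets only along their sides, and caps in different gaps are disjoint. By (c), caps along $\Gamma$ and $\Gamma'$ are disjoint, and the anchoring curves lie in $A^\pm$. So we have a future-past surface. A rotation of $S^2$ brings one of its sheets through the given point. This completes the proof of (I), and hence of (\ref{depth}).

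For (II), suppose that the chosen diamond is $D$ and that $\eta<1$. Use the winding surface for the narrow hexagon with $w_2^\pm=w^\pm$ and $w_1^\pm=w^\pm-\eta/2$. Take
\be
\eps'=\frac{\eta}{4N},\qquad \eps=\frac\pi N-\eps',
\ee
with $N$ large. By (c), the anchoring curves lie within $\eta$ of the circles $w=w^\pm$. The caps along $\Gamma$ cover all angles outside a set of measure $2N\eps'=\eta/2$, and (b), (c) describe their sections. The case of $D'$ follows from $U\leftrightarrow V$. This proves (II). By (\ref{corners}), these sections approach the Schwarzschild horizon of $D$ as $w^++w^-\to\infty$.

\subsection{The area}

Let $\ell(\tau)$ be the length of a constant $\tau$ section near $I^+$, in the conformal metric $\tau^2ds^2$. The surface is smooth at $I^+$ and orthogonal to it, and $f=1+O(\tau^2)$. Hence $\ell(\tau)=\ell^++O(\tau^2)$, where $\ell^+$ is the length of the anchoring curve. For the same reason the area element is $\tau^{-2}(1+O(\tau^2))\,d\tau\,d\ell$. The same holds at $I^-$. Cutting off at $\tau=\epsilon$ and restoring $l$, we obtain
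\be\label{area}
S=\frac{\rm Area}{4G_4}=\frac{l^2}{4G_4}\,\frac{\ell^++\ell^-}{\epsilon}+S^{fin}+O(\epsilon),
\ee
with $S^{fin}$ finite and no logarithmic term. For $\ell^\pm=2\pi$, the leading term is the area law $\pi l^2/(G_4\epsilon)$ of \cite{N17,FKNR}.

\section{Comments}

We have shown that causality is the only obstruction to the reach of future-past surfaces in $SdS_4$. They pass through every point outside the black and white holes, and (\ref{depth}) gives the band width needed to reach a given radius. The contrast with the symmetric surfaces is largest for a small black hole. The limiting surface then lies near $r=l/\sqrt2$, while ours approach $r_s\simeq2m$.

This bears on the entanglement wedge of \cite{N20,FKNR}. A thin subregion of sufficient length has an extremal surface that goes deeper than the limiting surface of the entire boundary. Wedges defined by arbitrary future-past surfaces are therefore not nested. A prescription that keeps the black hole region out of the wedge must restrict either the subregions or the admissible surfaces. We have not shown that our surfaces are unique for their anchoring curves, or that an area criterion would select them.

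The construction uses little of the specific metric. It needs a static diamond between two nondegenerate horizons, $h<0$ beyond $r_c$, and a smooth $f=1+O(\tau^2)$. In general the constant $-3m$ in (\ref{codazzi}) becomes the smooth function $(f'-\tau f'')/(2\tau^2)$. So (I) and (II) also hold for nonextremal charged black holes in de Sitter space.

Two questions remain open. The curves in (II) are close to circles in position but not in slope, and we do not know whether a nonsymmetric surface anchored on exactly round circles can pass the limiting surface. Also, our proof is specific to four dimensions, where an equatorial slice contains a family of disjoint totally geodesic sheets.

\appendix

\section{Positivity of the spinors}

Here we prove (\ref{positive}) and (\ref{zbound}). Constants $C,c>0$ may depend on $m,r_0,R$, but not on $\delta$.

We use one elementary fact repeatedly. A linear system in characteristic form with nonnegative off-diagonal coefficients preserves nonnegativity, and a positive component stays positive along its own characteristic. To see this, remove the diagonal terms by integrating factors and iterate the integral equations.

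By (\ref{spinors}), $r_u,r_v\ge0$ wherever $r>r_c$. So the set $\Omega_R=\{r\le R\}$ contains the past of each of its points. Every null line enters $\Omega_R$ through the initial segment or an edge, with values
\be\label{entry}
a_{in}=\psi(-u),\quad c\,\psi(u)\le b_{in}\le C\psi(u),\qquad p_{in}=\psi(-v),\quad c\,\psi(v)\le q_{in}\le C\psi(v).
\ee
Let $K-1$ be a bound for these values, independent of $\delta$.

\medskip
\noindent{\bf Absolute bounds for $r\le R$.}
Suppose that $|a|,|b|,|p|,|q|\le K$ and $r\ge r_s$ in the past of some point of $\Omega_R$. There (\ref{system}) gives
\be\label{linear}
|a_v|+|b_v|\le C|p|,\qquad |p_u|+|q_u|\le C|a| .
\ee
For each point, consider $\int|p|\,dv+\int|a|\,du$, taken along its two null lines from where they enter. Let $n(s)$ be the supremum of this quantity over points with $u+v\le s$. Then
\be
|a|\le\psi(-u)+Cn(u+v),\qquad |p|\le\psi(-v)+Cn(u+v).
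\ee
Each $\psi$ term has integral at most $2\delta$, so $n(s)\le4\delta+C\int_0^sn$. Since $s\le2L$, Gronwall's inequality gives $n\le C\delta$.

By (\ref{linear}), all four components then differ from their entry values by at most $C\delta$. Also $r_v\ge-Cp^2$ and $z_v=2p^2$ give
\be\label{rz}
r\ge r_0-C\delta,\qquad z_0\le z\le z_0+C\delta .
\ee
For small $\delta$ these bounds strictly improve the assumed ones. By continuity they hold throughout $\Omega_R$.

\medskip
\noindent{\bf Signs for $r\le R$.}
Near the edge $u=-\delta$ the entry value of $b$ is very small, so we need a relative bound. From (\ref{system}),
\be
|b_v|\le C|p|,\qquad |p_u|\le C|a|\,(|b|+|p|).
\ee
In the past of $(u,v)$, the entry values of $b$ and $p$ are at most $C\psi(u)$, because $\psi$ is nondecreasing and $-v\le u$ on the domain. Gronwall's inequality gives $|b|+|p|\le C\psi(u)$. Inserting this in the second inequality and using $\int|a|\,du\le C\delta$, we find
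\be
|p|\le\psi(-v)+C\delta\,\psi(u).
\ee
The first term is at most $\psi(u)$ and vanishes for $v\ge\delta$. So $\int|p|\,dv\le C\delta\,\psi(u)$, and hence $|b-b_{in}|\le C\delta\,\psi(u)$. For small $\delta$ we conclude that $b\ge c\,\psi(u)$. By symmetry, $q\ge c\,\psi(v)$.

Now read two of the equations (\ref{system}) as a linear system for $(a,p)$:
\be\label{ap}
a_v=\big(\tfrac12h'p^2\big)\,a+\frac{bq}{r}\,p\,,\qquad p_u=\big(\tfrac12h'a^2\big)\,p+\frac{bq}{r}\,a\,.
\ee
Its off-diagonal coefficients are nonnegative, so $a,p\ge0$ on $\Omega_R$.

\medskip
\noindent{\bf Signs for $r\ge R$.}
The equations (\ref{system}) imply
\be
(ab)_v=\frac{r_u}{r}\,pq\,,\qquad (pq)_u=\frac{r_v}{r}\,ab\,.
\ee
Since $r_u,r_v\ge0$ here, both products remain nonnegative. As $h<0$, the linear systems (\ref{system}) for $(a,b)$ and for $(p,q)$ then have nonnegative off-diagonal coefficients. So all four components remain nonnegative. Moreover $b>0$ for $u>-\delta$ and $q>0$ for $v>-\delta$, on all of $\Omega$.

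By (\ref{entry}) and (\ref{ap}), we have $a>0$ for $u<\delta$ and $p>0$ for $v<\delta$. A line of constant $u\ge\delta$ starts by crossing the strip $-\delta<v<\delta$, where $bqp>0$. So (\ref{ap}) makes $a$ positive on it for all $v>-\delta$. The same argument applies to $p$, which proves (\ref{positive}).

Finally, for $r\ge R$ we have $z_v=2p^2\le2r_v/|h|$. So $z$ increases there by at most $2\int_R^\infty dr/|h|=2y(R)$. Together with (\ref{rz}), this proves (\ref{zbound}).

\section{Smoothness at the future boundary}

The equations are singular at $\tau=0$. We will replace them by a regular system, in the spirit of Friedrich's conformal field equations \cite{Friedrich}, and show that its unknowns are bounded. In this appendix $\delta$ is fixed, and constants may depend on it.

\medskip
\noindent{\bf Angle variables.}
For $r\ge R$ put $\lambda=-\tau_u>0$ and $\mu=-\tau_v>0$. Define $\alpha,\beta\in[0,\pi]$ by $\tan\frac\alpha2=\sqrt{|h|}\,a/b$ and $\cot\frac\beta2=\sqrt{|h|}\,p/q$, and let $\chi=\beta-\alpha$. Then
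\be\label{angles}
w_u=-\frac{\lambda\cos\alpha}{f},\quad \phi_u=-\frac{\lambda\sin\alpha}{\sqrt f},\qquad
w_v=\frac{\mu\cos\beta}{f},\quad \phi_v=\frac{\mu\sin\beta}{\sqrt f},
\ee
\be\label{confmetric}
\tau^2g(X_u,X_v)=-\frac{2\lambda\mu}{f}\cos^2\frac\chi2\,.
\ee
On the plane $\phi=\eps$ we have $\alpha=\beta=\pi$. Let $e=-\tau f'/(2f)$, and note that $e/\tau^2$ is smooth. The equations for $w$ and $\phi$ are
\be
w_{uv}=\frac{1+e}{\tau}(\tau_uw_v+\tau_vw_u),\qquad \phi_{uv}=\frac1\tau(\tau_u\phi_v+\tau_v\phi_u).
\ee
Inserting (\ref{angles}) gives
\be\label{comps}
\begin{aligned}
(\lambda\cos\alpha)_v&=\frac{\lambda\mu}{\tau}\big[\cos\beta-\cos\alpha+e(\cos\alpha+\cos\beta)\big],\\
(\lambda\sin\alpha)_v&=\frac{\lambda\mu}{\tau}\big[\sin\beta-\sin\alpha+e\sin\alpha\big],
\end{aligned}
\ee
and the same equations with $(u,\lambda,\alpha)\leftrightarrow(v,\mu,\beta)$. Equivalently,
\be\label{lam}
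\lambda_v=\mu_u=\frac{\lambda\mu}{\tau}\big[\cos\chi-1+e(1+\cos\alpha\cos\beta)\big],
\ee
\be\label{alp}
\alpha_v=\frac\mu\tau\big[\sin\chi-e\sin\alpha\cos\beta\big],\qquad
\beta_u=-\frac\lambda\tau\big[\sin\chi+e\sin\beta\cos\alpha\big].
\ee

We also need the $uu$ component of the second fundamental form, which up to sign is
\be
\Pi=E\Big(\alpha_u-\frac{\lambda e}{\tau}\sin\alpha\cos\alpha\Big),\qquad E=\frac{\lambda}{\tau\sqrt f}\,.
\ee
From (\ref{lam}) we have $E_v=E\,\frac\mu\tau(\cos\chi+e\cos\alpha\cos\beta)$. With (\ref{alp}), and writing $J=\sin\alpha\,(\cos\alpha+\cos\beta)$, this gives
\be
\begin{aligned}
(E\alpha_u)_v&=\frac{E\lambda\mu}{\tau^2}\big[e(\sin\chi-\sin2\alpha)-e^2J+\tau e'\sin\alpha\cos\beta\big],\\
\Big(\frac{E\lambda e}{\tau}\sin\alpha\cos\alpha\Big)_v&=\frac{E\lambda\mu}{\tau^2}\big[e\sin(\alpha+\beta)+e^2J-\tau e'\sin\alpha\cos\alpha\big].
\end{aligned}
\ee
The two brackets differ by $(\tau e'-2e-2e^2)J=-3m\tau^3J/f$. We obtain the Codazzi equation
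\be\label{codazzi}
\Pi_v=-3m\,f^{-3/2}\lambda^2\mu\,J\,,
\ee
which is regular at $\tau=0$. Expressing $\alpha_u$ through $\Pi$, we also have
\be\label{chi}
\chi_u=-\frac\lambda\tau\sin\chi-\tau Z,\qquad Z=\frac{\sqrt f\,\Pi}{\lambda}+\frac{\lambda e}{\tau^2}\cos\alpha\,(\sin\alpha+\sin\beta).
\ee
For $H=\tau^{-1}\tan\frac\chi2$ this becomes
\be\label{H}
H_u=-\tfrac12(1+\tau^2H^2)\,Z\,.
\ee

\medskip
\noindent{\bf Bounds.}
Adjoin to $\Omega$ a thin strip $u_0\le u\le-\delta$ of the plane $\phi=\eps$. Pick $(u_1,v_1)\in\Omega$ with $v_1>-\delta$, and consider
\be
\R=\{u_0\le u\le u_1,\quad v\ge v_1,\quad 0<\tau\le\tau_1\},\qquad \tau_1\le1/R .
\ee
Its past boundary has two parts. One is the side $u=u_0$, where the solution is the plane and is smooth up to $I^+$. The other is a compact set, lying on $v=v_1$ or $\tau=\tau_1$, on which $\alpha,\beta>0$ by (\ref{positive}). So all the variables have bounded entry values, and those of $\alpha,\beta,\lambda,\mu$ are bounded away from zero. We proceed in five steps.

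\smallskip
\emph{1. The angles stay away from zero.} Let $|e|\le K\tau^2$ with $K>0$, and put $\beta_0(\tau)=\alpha_0e^{K\tau^2}$, where the last factor is an exponential. Choose the constant $\alpha_0>0$ so that $\alpha,\beta>\beta_0$ on the past boundary. Suppose this first fails, in the past of some point, at a place where $\alpha=\beta_0\le\beta$. There $\sin\chi\ge0$, so (\ref{alp}) gives
\be
\alpha_v\ge-K\tau\mu\beta_0>-2K\tau\mu\beta_0=(\beta_0)_v\,,
\ee
which is a contradiction. The case $\beta=\beta_0\le\alpha$ is the same. Thus $\alpha,\beta\in[\alpha_0,\pi]$ and $|\chi|\le\pi-\alpha_0$.

\smallskip
\emph{2. Upper bounds.} We have $\int\mu\,dv\le\tau_1$ and $\int\lambda\,du\le\tau_1$ along null lines. By (\ref{lam}), $\lambda_v=\mu_u\le2K\tau\lambda\mu$, so $\lambda$ and $\mu$ are bounded. Then $\Pi$ is bounded by (\ref{codazzi}).

\smallskip
\emph{3. A first lower bound on $\lambda$.} Let $\alpha_1=(\alpha_0+\pi)/2$. By step 1, $\cos(\alpha-\alpha_1)$ and $\cos(\beta-\alpha_1)$ are at least $2\gamma$, for some $\gamma>0$. For $Y=(\lambda/\tau)\cos(\alpha-\alpha_1)$, the equations (\ref{comps}) give
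\be
Y_v=\frac{\lambda\mu}{\tau^2}\big[\cos(\beta-\alpha_1)+O(\tau^2)\big]\ \ge\ \gamma\,\frac\mu\tau\,Y ,
\ee
after decreasing $\tau_1$ if necessary. So $\tau^\gamma Y$ is nondecreasing in $v$, and $\lambda\ge c\,\tau^{1-\gamma}$.

\smallskip
\emph{4. Decay of $\chi$.} Use $s=-\log\tau$ as the parameter along a line of constant $v$. By steps 2 and 3, (\ref{chi}) reads $d\chi/ds=-\sin\chi+O(\tau^{2\gamma})$. By step 1, $\sin|\chi|\ge c|\chi|$. Hence $|\chi|\le C\tau^{\gamma'}$ for some $\gamma'>0$.

\smallskip
\emph{5. The final bounds.} By (\ref{lam}), $d\log\lambda/ds$ along lines of constant $u$ is now $O(\tau^{2\gamma'})+O(\tau^2)$, which is integrable in $s$. The same holds for $\log\mu$ along lines of constant $v$. So $\lambda,\mu\ge c$, and $Z$ is bounded. Also $1+\tau^2H^2=\sec^2\frac\chi2$ is bounded by step 1. Then (\ref{H}) shows that $H$ is bounded.

\medskip
\noindent{\bf The regular system.}
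In (\ref{lam}) and (\ref{alp}), substitute
\be
\frac{\sin\chi}{\tau}=\frac{2H}{1+\tau^2H^2}\,,\qquad \frac{1-\cos\chi}{\tau}=\frac{2\tau H^2}{1+\tau^2H^2}\,.
\ee
Together with $\tau_v=-\mu$, (\ref{codazzi}) and (\ref{H}), they form a closed system
\be
{\bf A}_v={\bf F}({\bf A},{\bf B}),\qquad {\bf B}_u={\bf G}({\bf A},{\bf B}),\qquad {\bf A}=(\tau,\lambda,\alpha,\Pi),\quad{\bf B}=(\mu,\beta,H).
\ee
The right sides are smooth for $\lambda>0$, including at $\tau=0$. We have shown that the solution stays in a compact subset of this range.

All its derivatives are then bounded on $\R$, by induction on the order $k$. Indeed, $\partial_u^k{\bf A}$ and $\partial_v^k{\bf B}$ obey linear ODEs along null lines, with coefficients and sources bounded by the lower orders. The equations express all other derivatives of order $k$ through lower ones.

The level curves of $\tau$ have slope $dv/du=-\lambda/\mu$, which lies between two negative constants. So the future boundary of $\R$ is a strictly decreasing Lipschitz graph, and the solution extends smoothly to it. Since $d\tau\ne0$, this boundary is in fact a smooth curve. By (\ref{angles}), $w$ and $\phi$ extend smoothly too.

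On the boundary $\chi=0$, so (\ref{confmetric}) is nonzero and $X_u/\lambda+X_v/\mu=-2\partial_\tau$. The extension is therefore a timelike immersion orthogonal to $I^+$.

The edge $v=-\delta$ lies in the relatively open set $\Omega$, so $u_1$ can be taken arbitrarily close to $L$ and $v_1$ arbitrarily close to $-\delta$. The regions $\R$ and their mirror images under $u\leftrightarrow v$ thus cover the whole future boundary of the cap, including its junctions with the two sheets.

\end{document}
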